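\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\red}{{\rm red}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Car}{\mathcal C}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Pulling back singularities]{Pulling back singularities under flat maps, in any codimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reduced preimage of a singular germ under a flat map is singular, unless the characteristic divides the multiplicity of that preimage. Every multiple of the characteristic is a true exception. The codimension is arbitrary, the ambient spaces may be singular, and the map need not be finite, separable, or of degree prime to the characteristic. Over $\mathbb C$ we also show that the Milnor number does not decrease under finite reduced pullback, for curves and for isolated complete intersection singularities.
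\end{abstract}

\maketitle

\section{Introduction}

Giraldo and Roeder \cite{GR} showed that a singular hypersurface germ has singular preimage under every finite holomorphic germ $g:(\mathbb C^n,0)\to(\mathbb C^n,0)$. We extend their theorem as follows.

\begin{THMA}
Let $k$ be a perfect field, let $g:(k^n,0)\to(k^n,0)$ be a finite formal map germ, and let $X$ be a singular reduced formal germ in the target, of any codimension. Then either $g^{-1}(X)$ is singular, or $k$ has characteristic $p>0$ and $g^{-1}(X)$ is a smooth germ whose multiplicity in the scheme-theoretic preimage is divisible by $p$. Every positive multiple of $p$ occurs in this way. For $k=\mathbb C$ the same statement holds for holomorphic germs.
\end{THMA}

Here $g^{-1}(X)$ carries the reduced structure. The multiplicity in question is the length $m$ of the scheme-theoretic preimage at its generic point. For a hypersurface $\{\psi=0\}$ with preimage $\{x_1=0\}$, it is the exponent in $\psi\circ g=x_1^m\cdot(\text{unit})$.

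Neither the smooth ambient spaces nor the finiteness of $g$ is needed. Our main result is the following, of which Theorem A is a special case.

\begin{THMB}
Let $A\to B$ be a flat local homomorphism of Noetherian local rings containing a field, where $A$ is reduced and excellent and has perfect residue field. Suppose that $B_\red$ is regular, and let $m$ be the length of $B$ at its unique minimal prime. If $m$ is invertible in $A$, then $A$ is regular.
\end{THMB}

When $B$ is reduced, this is the classical descent of regularity along flat maps. In characteristic zero the condition on $m$ is empty, so the theorem applies to every flat map of complex spaces with reduced target. For schemes of finite type over a field, the hypothesis on the residue field can be dropped (Remark~\ref{REM:FIELDS}). We do not know whether Theorem B holds in mixed characteristic; Remark~\ref{REM:MIXED} gives a partial result.

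The trace used in the proof also yields a numerical statement over $\mathbb C$.

\begin{THMC}
Let $g:(\mathbb C^n,0)\to(\mathbb C^n,0)$ be a finite holomorphic germ, let $X$ be a reduced analytic germ of positive dimension, and let $Y=g^{-1}(X)$. If $X$ and $Y$ are curves, or are both complete intersections with at most isolated singularities, then their Milnor numbers satisfy $\mu(Y)\geq\mu(X)$.
\end{THMC}

The question of whether smoothness of $g^{-1}(X)$ forces smoothness of $X$ was raised over $\mathbb C$ by Ebenfelt and Rothschild \cite{ER}. They answered it for curves and when $\det Dg$ does not vanish identically on $g^{-1}(X)$, which is the case $m=1$; see also Lebl \cite{LEBL} and Denkowski \cite{DE}. After the hypersurface case \cite{GR}, Nowak \cite{NOWAK} treated geometric complete intersections. Jelonek proved $\mu(Y)\geq\mu(X)$ for irreducible hypersurfaces with isolated singularities; see Jelonek, Jorge P\'erez and Ara\'ujo dos Santos \cite[Theorem 4.2]{JJA}. Descent along a flat map followed by passage to the radical is studied by Asgharzadeh \cite{ASG}, who uses the trace when the degree is invertible and gives examples of failure in characteristic two.

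The closest results in general characteristic are those of Xu \cite{XU} and Liu \cite{LIU}. They prove that a normal finite image of a smooth variety has quotient singularities, provided that the degree is invertible. For finite maps of invertible degree, Theorem B can also be deduced from their work, as we explain in Remark~\ref{REM:MIXED}.

The main difficulty in Theorem B is that only $m$ is assumed invertible. The degree of $B_\red$ over $A$ may be divisible by $p$. Then one cannot average over the fibers, and it is not clear at the outset that $A$ is normal, Cohen--Macaulay, or a direct summand of $B_\red$. We work instead with the traces of top-degree forms on $B_\red$. Flatness and the invertibility of $m$ force these traces to vanish to high order. They also form a module stable under the Cartier operator, and we show that on a singular germ every nonzero module of this kind contains a form of lower order.

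Several ingredients come from elsewhere. The matrix expression for the trace of a form belongs to the theory of Ang\'eniol \cite{ANG} and Lipman \cite{LIPMAN}; we prove the version that we need. The use of interior lattice points is modeled on the computation of multiplier and test modules of toric rings, as in \cite{BLICKLE}. The idea of comparing Milnor numbers through traces of forms appears for hypersurfaces in \cite{JJA}.

Section~\ref{SEC:BACKGROUND} collects facts about differentials, traces and separability. Section~\ref{SEC:LOW} produces the forms of low order. Theorems A and B are proved in Section~\ref{SEC:PROOFS}, and Theorem C in Section~\ref{SEC:MILNOR}.

\vspace{0.1in}
\noindent\textbf{Notational Conventions}:\\
The maximal ideal of a local ring $A$ is $\mm_A$. In Sections \ref{SEC:BACKGROUND}--\ref{SEC:PROOFS}, a \emph{complete domain} is a complete Noetherian local domain with an algebraically closed coefficient field $k$. Valuations take the value $\infty$ at $0$.

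\section{Background}\label{SEC:BACKGROUND}

\subsection{Complete domains and the Cartier operator}\label{SUBSEC:CARTIER}
Our reference for commutative algebra is \cite{MATS}. Let $A$ be a complete domain of dimension $d\geq1$ with fraction field $K$. For any system of parameters $y=(y_1,\dots,y_d)$, the ring $A$ is finite over $k[[y]]$. Since $k$ is infinite, $y$ can be chosen so that $\mm_A$ is integral over the ideal $(y)$. Such a $y$ is called a \emph{minimal reduction}.

Suppose that the characteristic is $p>0$. Then $[K:K^p]=p^d$, and the module $\Omega_K$ of K\"ahler differentials has dimension $d$. Elements $t_1,\dots,t_d\in K$ form a \emph{$p$-basis} if each $f\in K$ has a unique expansion
\begin{equation}\label{EQN:EXPANSION}
f=\sum_{\alpha\in\{0,\dots,p-1\}^d}f_\alpha^p\,t^\alpha,\qquad f_\alpha\in K.
\end{equation}
Equivalently, the $dt_i$ form a basis of $\Omega_K$. A finite extension $L/K$ is separable if and only if a $p$-basis of $K$ remains a $p$-basis of $L$; see \cite[\S\S25--26]{MATS}.

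Write $dt/t=(dt_1/t_1)\wedge\dots\wedge(dt_d/t_d)$. The \emph{Cartier operator} on $\Omega^d_K$ is
\begin{equation}\label{EQN:CARTIER}
\Car(f\,dt/t)=f_0\,dt/t.
\end{equation}
It does not depend on the $p$-basis \cite{CARTIER}.

\subsection{Traces}
The next lemma is the only place where the nonreduced structure of $B$ enters. No factorials appear in it, so it is useful in every characteristic.

\begin{lemma}\label{LEM:TRACE}
Let $A$ be a Noetherian local domain with fraction field $K$, and let $B$ be a finite $A$-algebra of finite projective dimension over $A$. Suppose that the nilradical $\qq$ of $B$ is prime, that $A$ injects into $S=B/\qq$, and that $L=\Frac S$ is separable over $K$. Let $m$ be the length of $B_\qq$.

Given $j\geq0$ and $s_0,\dots,s_j\in S$, there is a finite list of tuples $(a_0,\dots,a_j)\in A^{j+1}$ such that
\begin{equation}\label{EQN:TRACE}
m\,\Tr_{L/K}\bigl(s_0\det(D_is_l)_{1\leq i,l\leq j}\bigr)=\sum a_0\,D_1(a_1)\cdots D_j(a_j)
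\end{equation}
for all derivations $D_1,\dots,D_j$ of $K$. On the left, each $D_i$ is extended uniquely to $L$.
\end{lemma}

\begin{proof}
Lift $s_l$ to $b_l\in B$, and choose a monic polynomial $P_l$ over $A$ with $P_l(b_l)=0$. The ring
\[
C=A[X_0,\dots,X_j]/(P_0(X_0),\dots,P_j(X_j))
\]
is finite and free over $A$, and $B$ is a $C$-module on which $X_l$ acts as $b_l$. Resolve $B$ by finite free $C$-modules. A sufficiently high syzygy is free over $A$. We thus obtain an exact sequence of $C$-modules
\begin{equation}\label{EQN:RESOLUTION}
0\to F_r\to\dots\to F_0\to B\to0
\end{equation}
in which every $F_h$ is finite and free over $A$.

Let $V$ be a finite module over $C\otimes_AK$. Choose additive maps $\nabla_i:V\to V$ satisfying $\nabla_i(fe)=D_i(f)e+f\nabla_i(e)$ for $f\in K$ and $e\in V$. The commutators $[\nabla_i,X_l]$ are $K$-linear, so we may put
\[
T(V)=\sum_{\sigma\in\mathfrak S_j}\operatorname{sgn}(\sigma)\,
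\tr\bigl(X_0\,[\nabla_1,X_{\sigma(1)}]\cdots[\nabla_j,X_{\sigma(j)}]\bigr)\in K.
\]

We claim that $T(V)$ is independent of the $\nabla_i$. Two choices of $\nabla_i$ differ by a $K$-linear map $G$. We must therefore show that the sum vanishes when its $i$-th commutator is replaced by $GX_{\sigma(i)}-X_{\sigma(i)}G$. Because the $X_l$ commute, the Jacobi identity gives, for $h\neq i$,
\[
\bigl[[\nabla_h,X_{\sigma(h)}],X_{\sigma(i)}\bigr]=\bigl[[\nabla_h,X_{\sigma(i)}],X_{\sigma(h)}\bigr].
\]
Inside the alternating sum, the factor $X_{\sigma(i)}$ can thus be moved across a neighboring factor $[\nabla_h,X_{\sigma(h)}]$: the errors for $\sigma$ and $\sigma\circ(h\ i)$ cancel. In the sum containing $GX_{\sigma(i)}$, move $X_{\sigma(i)}$ to the right end. Bring it to the left end by cyclicity of the trace, and then move it across $X_0$ and the first $i-1$ commutators. The result is the sum containing $X_{\sigma(i)}G$. This proves the claim.

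Given a $K$-basis of $V$, we may let $\nabla_i$ act by $D_i$ on coordinates. The matrix of $[\nabla_i,X_l]$ is then obtained by applying $D_i$ to the entries of the matrix of $X_l$. A basis adapted to a submodule makes all these matrices block triangular, so $T$ is additive in short exact sequences. An $A$-basis of $F_h$ shows that $T(F_h\otimes_AK)$ has the form of the right side of \eqref{EQN:TRACE}, with tuples independent of the $D_i$. By \eqref{EQN:RESOLUTION}, the same is true of $T(B\otimes_AK)$.

Finally, $B\otimes_AK=B_\qq$ has a filtration with $m$ quotients isomorphic to $L$, so $T(B\otimes_AK)=m\,T(L)$. On $L$ we take $\nabla_i=D_i$. Then $[\nabla_i,X_l]$ is multiplication by $D_is_l$, and $m\,T(L)$ is the left side of \eqref{EQN:TRACE}.
\end{proof}

In characteristic zero we will also use local duality, in the following form.

\begin{lemma}[\cite{SS}]\label{LEM:DUALITY}
Let $R=k[[y_1,\dots,y_d]]\subset S=k[[x_1,\dots,x_d]]$ be a finite extension in characteristic zero, and let $J=\det(\partial y_i/\partial x_l)$. Then $s\mapsto\Tr_{\Frac S/\Frac R}(s/J)$ maps $S$ into $R$ and generates $\operatorname{Hom}_R(S,R)$ as an $S$-module.
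\end{lemma}

\subsection{Separability}
Lemma~\ref{LEM:TRACE} requires a separable extension. We will arrange this by composing the given map with a family of automorphisms of the target.

\begin{lemma}\label{LEM:TWIST}
Let $A$ be a complete domain of characteristic $p$ and dimension $d\geq1$. There exist a system of parameters $y$, a nonzero $c\in A$, and a flat local $k$-homomorphism
\[
\theta:A\to A[[u_1,\dots,u_d]]\qquad\text{with}\qquad\theta(y_i)=y_i+cu_i.
\]
\end{lemma}

\begin{proof}
Let $K=\Frac A$. Choose a system of parameters $z$, and choose $w_1,\dots,w_d\in\mm_A$ whose differentials form a basis of $\Omega_K$. Put $y_i=z_i^p+z_1^pw_i$. By Nakayama's Lemma $(y)=(z_1^p,\dots,z_d^p)$, and $dy_i=z_1^p\,dw_i$. Hence $A$ is finite over $R=k[[y]]$, and $K$ is separable over $K_0=\Frac R$.

Let $a_1,\dots,a_r$ generate $A$ over $R$, and let $P_l\in R[Z]$ be the minimal polynomial of $a_l$. Put $\delta_l=P_l'(a_l)\neq0$ and $c=\prod_l\delta_l^2$. The homomorphism $R\to A[[u]]$ given by $f(y)\mapsto f(y+cu)$ extends to $K_0\to K[[u]]$. By separability, it extends further to a homomorphism $\theta:K\to K[[u]]$ that is the identity modulo $(u)$.

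Let $P_l^\theta$ be obtained by applying $\theta$ to the coefficients of $P_l$. Then $\theta(a_l)$ is the unique root of $P_l^\theta$ in $K[[u]]$ with constant term $a_l$. The coefficients of $P_l^\theta-P_l$ lie in $c\,(u)A[[u]]$, so
\[
\delta_l^{-2}P_l^\theta(a_l+\delta_lW)=W+W^2G(W)+E(W),
\]
where the polynomial $G$ has coefficients in $A$ and $E$ has coefficients in $(u)A[[u]]$. By Hensel's Lemma the right side has a root in $(u)A[[u]]$. Therefore $\theta(a_l)\in A[[u]]$, and $\theta(A)\subset A[[u]]$.

The endomorphism $\sum f_\beta u^\beta\mapsto\sum\theta(f_\beta)u^\beta$ of $A[[u]]$ induces the identity on the $(u)$-adic associated graded ring, so it is an automorphism. Since $\theta|_A$ is the composition of the inclusion $A\subset A[[u]]$ with this automorphism, it is flat and local.
\end{proof}

\section{Forms of low order on a singular germ}\label{SEC:LOW}

\begin{proposition}\label{PROP:LOW}
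Let $A$ be a complete domain of characteristic $p$ and dimension $d$ that is not regular, and let $K=\Frac A$. There exist a real valuation $v$ of $K$ and a $p$-basis $t_1,\dots,t_d$ of $K$ with the following properties, where $D_i=t_i\,\partial/\partial t_i$:
\begin{enumerate}
\item $v(a)\geq0$ and $v(D_ia)\geq1$ for every $a\in A$ and every $i$;
\item every nonzero $A$-submodule $N\subset\Omega^d_K$ with $\Car(N)\subset N$ contains a form $f\,dt/t$ with $v(f)<d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y$ be a minimal reduction, let $R=k[[y]]$, and let $e=[K:\Frac R]$. Choose real numbers $w_1,\dots,w_d$, linearly independent over $\mathbb Q$, with
\[
1\leq w_i\leq1+\frac1{de}.
\]
Let $v$ be an extension to $K$ of the monomial valuation on $R$ with $v(y_i)=w_i$. The monomial valuation has residue field $k$. Since $k$ is algebraically closed, so does $v$.

For $f\in K^\times$ write $v(f)=\langle\nu(f),w\rangle$ with $\nu(f)\in\mathbb Q^d$. The group $\Gamma=\nu(K^\times)$ is a lattice containing $\mathbb Z^d$ with index at most $e$. The semigroup $\Sigma=\nu(A\setminus\{0\})$ contains $\mathbb N^d$ and generates $\Gamma$ as a group.

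\smallskip
\noindent\emph{Step 1: the $p$-basis.}
Choose $t_i\in K^\times$ so that the $\nu(t_i)$ form a basis of $\Gamma$. The $p^d$ monomials $t^\alpha$ in \eqref{EQN:EXPANSION} have distinct values in $\Gamma/p\Gamma$. They are therefore linearly independent over $K^p$, and $t$ is a $p$-basis. For the same reason, the nonzero terms in \eqref{EQN:EXPANSION} have distinct values, and $v(f)$ is the least of them. Since $D_if=\sum\alpha_if_\alpha^pt^\alpha$, we get $v(D_if)\geq v(f)$. We also get
\begin{equation}\label{EQN:DIVIDE}
\nu(f)\in p\Gamma\quad\Longrightarrow\quad f_0\neq0\ \text{ and }\ \nu(f_0)=\nu(f)/p.
\end{equation}
By integral dependence, $v\geq0$ on $A$ and $v\geq\min w_i\geq1$ on $\mm_A$. As $A=k+\mm_A$ and $D_i$ kills $k$, property (1) follows.

\smallskip
\noindent\emph{Step 2: $\Sigma\neq\mathbb N^d$.}
Suppose that $\Sigma=\mathbb N^d$. Because the residue field of $v$ is $k$, the value of any nonzero $a\in A$ can be increased by subtracting a scalar multiple of a monomial in $y$. Only finitely many monomials have value below a given bound. Repeating the subtraction thus produces a series $a'\in R$ with $v(a-a')=\infty$. Hence $A=R$, contrary to the hypothesis.

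\smallskip
\noindent\emph{Step 3: a small interior lattice point.}
We claim that some $\gamma\in\Gamma$ with $\langle\gamma,w\rangle<d$ lies in the interior of a real cone spanned by finitely many elements of $\Sigma$.

If $\Gamma\neq\mathbb Z^d$, take $\gamma\in\Gamma\setminus\mathbb Z^d$ with all coordinates in $(0,1]$. It is interior to the cone spanned by $\mathbb N^d$, and one of its coordinates is at most $1-1/e$.

If $\Gamma=\mathbb Z^d$, then by Step 2 some $\sigma\in\Sigma$ has a negative coordinate. Put $\gamma_i=0$ when $\sigma_i<0$, and $\gamma_i=1$ otherwise. For small $\epsilon>0$, all coordinates of $\gamma-\epsilon\sigma$ are positive. So $\gamma$ is interior to the cone spanned by $\mathbb N^d$ and $\sigma$.

In both cases the coordinates of $\gamma$ are nonnegative, with sum at most $d-1/e$. Thus
\[
\langle\gamma,w\rangle\leq\Bigl(1+\frac1{de}\Bigr)\Bigl(d-\frac1e\Bigr)<d.
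\]

\smallskip
\noindent\emph{Step 4: $\gamma$ is attained in $N$.}
Enlarge the finite set from Step 3 to a set $\sigma_1,\dots,\sigma_r\in\Sigma$ that generates the group $\Gamma$. Let $Q$ be the real cone that it spans. Each point of $Q\cap\Gamma$ is the sum of an element of $\Sigma$ and one of the finitely many lattice points in $\sum_l[0,1]\sigma_l$. Write each of these lattice points as a difference of two elements of $\Sigma$, and let $\sigma_0$ be the sum of the subtracted elements. Then
\[
\sigma_0+(Q\cap\Gamma)\subset\Sigma.
\]

Let $N$ be as in (2), and pick a nonzero form $h\,dt/t\in N$. Since $\gamma$ is interior to $Q$, we have $p^b\gamma-\nu(h)-\sigma_0\in Q\cap\Gamma$ for large $b$. Hence there is an $a\in A$ with $\nu(ah)=p^b\gamma$. By \eqref{EQN:CARTIER} and \eqref{EQN:DIVIDE},
\[
\Car^b(ah\,dt/t)=f\,dt/t\qquad\text{with}\quad\nu(f)=\gamma.
\]
This form belongs to $N$, and $v(f)=\langle\gamma,w\rangle<d$.
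\end{proof}

\section{Proof of Theorems A and B}\label{SEC:PROOFS}

We first treat finite separable maps. Allowing finite projective dimension in place of flatness will let us reduce the general case to this one, even when the fibers are not Cohen--Macaulay.

\begin{proposition}\label{PROP:FINITE}
In the setting of Lemma~\ref{LEM:TRACE}, suppose that $A$ is a complete domain, that $S$ is a regular local ring, and that $m$ is invertible in $k$. Then $A$ is regular.
\end{proposition}

\begin{proof}
We may assume that $d=\dim A\geq1$. Write $S=k[[x_1,\dots,x_d]]$.

\smallskip
\noindent\emph{Characteristic $p>0$.}
Suppose that $A$ is not regular, and take $v$, $t$ and $D_i$ from Proposition~\ref{PROP:LOW}. Since $L/K$ is separable, $t$ is a $p$-basis of $L$. Define
\[
\Tr:\Omega^d_L\to\Omega^d_K,\qquad\Tr(f\,dt/t)=\Tr_{L/K}(f)\,dt/t.
\]
We have $\Tr_{L/K}(\sum f_\alpha^pt^\alpha)=\sum\Tr_{L/K}(f_\alpha)^pt^\alpha$, so $\Tr$ commutes with the Cartier operators of $L$ and $K$.

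Consider the module
\[
M=S\,dx_1\wedge\dots\wedge dx_d=x_1\cdots x_d\,S\,dx/x.
\]
It is stable under $\Car$. Indeed, expand $f\in x_1\cdots x_dS$ in the $p$-basis $x$. Then $f_0^p$ consists of the terms of $f$ whose exponents are all divisible by $p$. These exponents are positive, so $f_0\in x_1\cdots x_dS$.

It follows that $N=\Tr(M)$ is an $A$-submodule of $\Omega^d_K$ stable under $\Car$. It is nonzero because $M$ spans $\Omega^d_L$ over $K$. The elements of $N$ are the forms $f\,dt/t$ with
\[
f=\Tr_{L/K}\bigl(s\det(D_ix_l)\bigr),\qquad s\in S.
\]
By Lemma~\ref{LEM:TRACE}, $mf$ is a sum of products $a_0D_1(a_1)\cdots D_d(a_d)$ with $a_i\in A$. Since $m\in k^\times$, Proposition~\ref{PROP:LOW}(1) gives $v(f)\geq d$ for every such $f$. This contradicts Proposition~\ref{PROP:LOW}(2).

\smallskip
\noindent\emph{Characteristic zero.}
Lemma~\ref{LEM:TRACE} with $j=0$ shows that $\rho=\Tr_{L/K}/[L:K]$ is an $A$-linear retraction of $S$ onto $A$. Let $y$ be a minimal reduction, and put $R=k[[y]]$ and $K_0=\Frac R$. Extend the derivations $D_i=\partial/\partial y_i$ to $K$ and $L$.

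Let $v$ be any extension to $K$ of the order of vanishing on $R$. Then $v\geq0$ on $A$ and $v\geq1$ on $\mm_A$. The completion of $K_0$ is $\kappa_0((y_1))$, where $\kappa_0=k(y_2/y_1,\dots,y_d/y_1)$. By Puiseux's Theorem, $(K,v)$ embeds in some $\kappa((y_1^{1/e}))$ with $\kappa/\kappa_0$ finite. The derivation $y_1D_i$ preserves $\kappa_0$ and sends $y_1$ into $ky_1$. It therefore extends term by term to $\kappa((y_1^{1/e}))$, preserving each subspace $\kappa\,y_1^{l/e}$. Hence $v(D_if)\geq v(f)-1$ on $K$, and $v(D_ia)\geq0$ for $a\in A=k+\mm_A$.

With $J$ as in Lemma~\ref{LEM:DUALITY}, the chain rule gives $\det(D_ix_l)=1/J$. So Lemma~\ref{LEM:TRACE} shows that $v(\Tr_{L/K}(s/J))\geq0$ for every $s\in S$. Let $a\in\mm_A$. The element $a\Tr_{L/K}(s/J)$ has value at least $1$ for every choice of $v$, so its trace to $K_0$ has order at least $1$. In other words,
\[
\Tr_{L/K_0}(as/J)\in\mm_R\qquad\text{for all }s\in S.
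\]
By Lemma~\ref{LEM:DUALITY}, every $R$-linear functional on the free $R$-module $S$ sends $a$ into $\mm_R$. Thus $a\in(y)S$, and applying $\rho$ gives $a\in(y)A$. We conclude that $\mm_A=(y)$, so $A$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\qq$ be the nilradical of $B$. If $B\to B'$ is a flat local map of Noetherian local rings with regular closed fiber, then $B'/\qq B'$ is regular \cite[Theorem 23.7]{MATS}. So $\qq B'$ is the nilradical of $B'$, and by flatness the length of $B'$ at this prime is again $m$. We may therefore replace $B$ by any such $B'$.

\smallskip
\noindent\emph{Step 1: completion and residue fields.}
By \cite[$0_{\rm III}$, 10.3.1]{EGA} and the preceding observation, we may assume that $B$ is complete with algebraically closed residue field. The completion $\hat A$ is reduced, because $A$ is reduced and excellent. Let $k_0$ be a coefficient field of $\hat A$. Since $k_0$ is perfect, its image lies in a coefficient field $k$ of $B$ \cite[Theorem 28.3]{MATS}, and $A'=\hat A\,\widehat\otimes_{k_0}k$ is reduced \cite[IV, 7.5.7]{EGA}.

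The map $A\to B$ factors through $A'$, which is flat over $A$ with maximal ideal $\mm_AA'$. Hence
\[
\operatorname{Tor}_1^{A'}(k,B)=\operatorname{Tor}_1^A(k_0,B)=0,
\]
and $B$ is flat over $A'$ by the local criterion of flatness. Also, $A$ is regular if $A'$ is. So we may assume that $A$ and $B$ are complete with the same algebraically closed coefficient field $k$.

Since $A$ is reduced and $A\to B$ is injective, $A$ injects into $B_\red$. It is thus a complete domain. We may assume that $d=\dim A\geq1$.

\smallskip
\noindent\emph{Step 2: separability.}
In characteristic $p$, take $y$, $c$ and $\theta$ from Lemma~\ref{LEM:TWIST}, and replace $A\to B$ by the flat local map
\[
A\xrightarrow{\ \theta\ }A[[u]]\longrightarrow B[[u]].
\]
The hypotheses are preserved. The images of the $y_i$ in $B_\red[[u]]$ have Jacobian determinant $c^d\neq0$ with respect to $u$. So we may assume that $dy_1,\dots,dy_d$ are linearly independent in $\Omega_L$, where $L=\Frac B_\red$.

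\smallskip
\noindent\emph{Step 3: finiteness.}
Choose $z_1,\dots,z_r\in\mm_B$ giving a system of parameters of $B/\mm_AB$. By flatness, $\dim B=d+r$. In characteristic $p$, choose $w_1,\dots,w_r\in\mm_B$ so that the $dy_i$ and $dw_l$ form a basis of $\Omega_L$, and replace $z_l$ by $z_l^p+y_1^pw_l$. The new elements still give a system of parameters of the fiber, and now the $dy_i$ and $dz_l$ form a basis of $\Omega_L$.

Let $A_1=A[[Z_1,\dots,Z_r]]$, and map it to $B$ by $Z_l\mapsto z_l$. Then $B$ is finite over $A_1$. The complete domain $A_1$ has the same dimension as $B_\red$, so it injects into $B_\red$. By the choice of the $z_l$, the extension $L/\Frac A_1$ is separable.

Both $A_1$ and $B$ are flat over $A$. A minimal free resolution of $B$ over $A_1$ therefore reduces modulo $\mm_A$ to a minimal free resolution of $B/\mm_AB$ over the regular ring $k[[Z]]$. Hence $B$ has finite projective dimension over $A_1$. Proposition~\ref{PROP:FINITE} shows that $A_1$ is regular, and so $A$ is regular.
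\end{proof}

\begin{proof}[Proof of Theorem A]
A finite map between smooth germs of the same dimension is flat \cite[Theorem 23.1]{MATS}. Thus the local ring $B$ of the scheme-theoretic preimage is flat over $A=\OO_{X,0}$. Formal and complex analytic local rings are excellent. If $g^{-1}(X)$ is smooth and $X$ is singular, Theorem B shows that $m$ vanishes in the ground field.

It remains to realize each multiple $m=pl$. In characteristic $p$, let
\[
g(x_1,x_2)=\bigl(x_2^p,\ x_2^{p+1}+x_1^l\bigr),\qquad\psi=y_2^p-y_1^{p+1}.
\]
The map $g$ is finite, the curve $X=\{\psi=0\}$ is reduced and singular, and $\psi\circ g=x_1^m$.
\end{proof}

\begin{remark}\label{REM:FIELDS}
Let $Z\to X$ be a flat morphism of schemes of finite type over an arbitrary field $F$, with $X$ reduced, and let $z\in Z$ have image $x$. Theorem B holds for $\OO_{X,x}\to\OO_{Z,z}$ with no condition on the residue field. Only characteristic $p$ needs an argument.

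If $F=\mathbb F_p$, shrink $Z$ until $Z_\red$ is regular and irreducible. Apply Theorem B at a closed specialization of $z$, and then localize. By spreading out, this also covers finitely generated fields $F$. In general, the morphism and the subscheme $Z_\red$ are defined over every sufficiently large finitely generated subfield of $F$, and the hypotheses descend to these models by faithful flatness. Then $\OO_{X,x}$ is a Noetherian filtered colimit of regular local rings along local maps, and so it is regular.
\end{remark}

\begin{remark}\label{REM:MIXED}
The proof above uses $d$ independent derivations, which are not available in mixed characteristic. When the whole degree is invertible, Liu's theorem can be used instead. Let $A$ be a reduced strictly henselian Noetherian local ring. Let $B$ be a finite free local $A$-algebra whose rank is invertible in $A$, and suppose that $S=B_\red$ is regular. We show that $A$ is regular.

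The normalized trace of $B$ kills nilpotents. So $A$ is a direct summand of $S$, and hence is normal. By \cite[Lemma 3.1]{LIU}, we have $A=T^G\subset T\subset S$, with $T$ regular local and $G$ a finite group of invertible order acting faithfully. Passing to the invariants of the subgroup generated by pseudo-reflections \cite{SERRE}, we may assume that $G$ acts freely in codimension one.

The local ring $B\otimes_AT$ is free over $T$. It is therefore Cohen--Macaulay, and its spectrum is connected in codimension one \cite{HARTSHORNE}. Its irreducible components are the graphs of the maps $T\xrightarrow{\sigma}T\subset S$ for $\sigma\in G$, and any two of them meet in codimension at least two. Thus $G$ is trivial and $A=T$.
\end{remark}

\section{Proof of Theorem C}\label{SEC:MILNOR}

Let $A=\OO_{X,0}$ and $S=\OO_{Y,0}$, and let $B$ be the local ring of the scheme-theoretic preimage. Then $B$ is finite and free over $A$, and $B_\red=S$.

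Suppose first that $X$ and $Y$ are curves. Let $\tilde A$ be the normalization of $A$, and let $\tilde\mm_A$ be its Jacobson radical. If $X$ has $r$ branches and $\delta=\dim_{\mathbb C}\tilde A/A$, then $\mu(X)=2\delta-r+1$ by \cite{BG}. Equivalently,
\begin{equation}\label{EQN:MUCURVE}
\mu(X)=\dim_{\mathbb C}\tilde A/A+\dim_{\mathbb C}\tilde\mm_A/\mm_A.
\end{equation}
For a function $s$ on $Y\setminus\{0\}$, put
\[
\rho(s)(y)=\frac1{\deg g}\sum_{g(x)=y}\deg_x(g)\,s(x),
\]
where $\deg_x(g)$ is the local degree. On $S$ this is the normalized trace of $B$ over $A$, so $\rho(S)\subset A$ and $\rho(\mm_S)\subset\mm_A$. The map $\rho$ also preserves meromorphy, boundedness, and convergence to zero at the origin. Hence $\rho(\tilde S)\subset\tilde A$ and $\rho(\tilde\mm_S)\subset\tilde\mm_A$. Since $\rho\circ g^*$ is the identity, $\rho$ induces surjections
\[
\tilde S/S\to\tilde A/A\qquad\text{and}\qquad\tilde\mm_S/\mm_S\to\tilde\mm_A/\mm_A.
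\]
The inequality follows from \eqref{EQN:MUCURVE}.

Now let $X$ and $Y$ be complete intersections of dimension $d\geq2$ with at most isolated singularities. They are normal, so $A$ and $S$ are domains; let $K$ and $L$ be their fraction fields. Let $\omega_X$ be the module of germs of meromorphic $d$-forms that are holomorphic on $X\setminus\{0\}$. Let $\overline\Omega{}^{\,j}_X$ be the module of meromorphic $j$-forms on $X$ obtained by restricting ambient holomorphic forms. By Greuel's theorem \cite{GREUEL} (see also \cite[Chapter 8]{LOOIJENGA}),
\begin{equation}\label{EQN:GREUEL}
\mu(X)=\dim_{\mathbb C}\ \omega_X\big/d\overline\Omega{}^{\,d-1}_X,
\end{equation}
and likewise for $Y$.

Let $\Tr$ be the trace of forms for $g:Y\to X$, given by summing over local inverse branches. It commutes with the exterior derivative. Because $Y\setminus\{0\}\to X\setminus\{0\}$ is a finite map of manifolds, $\Tr$ sends $\omega_Y$ into $\omega_X$. It is onto $\omega_X$, since $\Tr\circ g^*=[L:K]$.

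Apply Lemma~\ref{LEM:TRACE} to meromorphic vector fields $D_1,\dots,D_j$ on $X$, and antisymmetrize \eqref{EQN:TRACE} in the $D_i$. This gives
\[
j!\,m\,\Tr(s_0\,ds_1\wedge\dots\wedge ds_j)=\sum a_0\,da_1\wedge\dots\wedge da_j,
\]
so $\Tr(\overline\Omega{}^{\,j}_Y)\subset\overline\Omega{}^{\,j}_X$. Therefore $\Tr$ induces a surjection
\[
\omega_Y\big/d\overline\Omega{}^{\,d-1}_Y\longrightarrow\omega_X\big/d\overline\Omega{}^{\,d-1}_X,
\]
and \eqref{EQN:GREUEL} gives $\mu(Y)\geq\mu(X)$. \qed

\end{document}
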